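\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[hidelinks]{hyperref}

\begin{document}
\title{A short proof that odd wheels are not odd-distance graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An odd wheel consists of a cycle of odd length and one more vertex adjacent
to the whole cycle. Dam\'asdi proved that no drawing of an odd wheel in the
plane has only odd integer edge lengths. We give a short, self-contained
proof. Each triangle of the wheel yields a complex number whose cube is $-1$
modulo $8$, while the product of these numbers is an odd square.
\end{abstract}

\section{Introduction}

A finite graph is an \emph{odd-distance graph} if its vertices can be placed
at distinct points of the plane so that the distance between any two adjacent
vertices is an odd integer. Edges are allowed to cross. If all these
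distances can be made equal to $1$, we speak of a \emph{unit-distance graph}.

Both classes have mostly been studied through their colorings. Seven colors
suffice for every unit-distance graph. For odd-distance graphs, Ardal et
al.~\cite{ardal} found an example that needs five colors, Parts~\cite{parts}
found one that needs six, and Davies~\cite{davies} proved that no fixed number
of colors is enough.

Nevertheless, some very small graphs are excluded. By a theorem of Graham,
Rothschild and Straus~\cite{grs}, $K_4$ is one of them. Every excluded graph
needs at least four colors, because Piepmeyer's construction~\cite{piepmeyer}
realizes all $3$-colorable graphs with odd distances.

For $n\ge 3$, the \emph{wheel} $W_n$ consists of an $n$-cycle and a
\emph{center} adjacent to each vertex of the cycle. It needs four colors
exactly when $n$ is odd, and $W_3=K_4$. Rosenfeld and L\^e~\cite{rosenfeldle}
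excluded $W_5$ and asked about the larger odd wheels. Dam\'asdi settled their
question.

\begin{theorem}[Dam\'asdi \cite{damasdi}]\label{thm:main}
If $n\ge 3$ is odd, then $W_n$ is not an odd-distance graph.
\end{theorem}

The only earlier proof known to us is the one in~\cite{damasdi}. It groups
the triangles of the wheel by the square root that appears in their area, and
it controls the angle sum of each group with the Splitting Theorem of Conway,
Radin and Sadun~\cite{crs} and with Niven's theorem~\cite{niven}. It then
sorts the partial sums of the angles into six classes, lists the solutions of
a cubic congruence in three variables, and applies a parity argument to walks
in an auxiliary graph.

The proof below needs none of these steps and has no cases. It keeps three
ingredients of~\cite{damasdi}: the law of cosines read modulo $8$, the fact
that the angles at the center close up, and the fact that each spoke lies in
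two triangles. The first of these is also the basis of the usual proof for
$K_4$ (see~\cite{matousek}). Reduction modulo an ideal in a ring of algebraic
integers is a known tool for unit-distance graphs, see Madore~\cite{madore}.
The step we add is to encode each triangle by an algebraic integer and to
cube it, after which all triangles look the same modulo $8$.

In Section~\ref{sec:integer} we define these numbers for any wheel with
integer edge lengths. In Section~\ref{sec:odd} we assume that the lengths are
odd and deduce Theorem~\ref{thm:main}.

\section{Wheels with integer edge lengths}\label{sec:integer}

\subsection*{Wheels in the complex plane}

Identify the plane with $\mathbb{C}$. Put the center of $W_n$ at $0$, and let
$z_1,\dots,z_n$ be the positions of the vertices of the cycle, in order.
Indices are taken modulo $n$. The edge lengths are
\[
r_j=|z_j|,\qquad r_{j,j+1}=|z_{j+1}-z_j|.
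\]
Our only assumption in this section is that they are integers.

To the triangle with vertices $0,z_j,z_{j+1}$ we assign the number
\[
w_j=\overline{z_j}\,z_{j+1}.
\]
In the product of these numbers each $z_j$ meets its conjugate, so
\begin{equation}\label{eq:product}
w_1w_2\cdots w_n=(r_1r_2\cdots r_n)^2.
\end{equation}

\subsection*{The equation of a triangle}

Let $s_j=w_j+\overline{w_j}$ and $p_j=w_j\overline{w_j}$. Expanding
$|z_{j+1}-z_j|^2$ and $|w_j|^2$ gives
\begin{equation}\label{eq:coefficients}
s_j=r_j^2+r_{j+1}^2-r_{j,j+1}^2,\qquad p_j=r_j^2r_{j+1}^2.
\end{equation}
In particular $s_j$ and $p_j$ are integers. Since $w_j$ is a root of
$(x-w_j)(x-\overline{w_j})$, we have
\begin{equation}\label{eq:quadratic}
w_j^2-s_jw_j+p_j=0.
\end{equation}

\subsection*{The ring of a wheel}

Let $R=\mathbb{Z}[w_1,\dots,w_n]$ be the ring of all complex numbers that can
be written as polynomials in $w_1,\dots,w_n$ with integer coefficients.
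By~(\ref{eq:quadratic}) the $w_j$ are algebraic integers, so the next lemma
is a textbook fact~\cite[Chapter~6]{irelandrosen}. We include the standard
proof for completeness.

\begin{lemma}\label{lemma:rational}
Every rational number in $R$ is an integer.
\end{lemma}

\begin{proof}
By repeatedly replacing $w_j^2$ with $s_jw_j-p_j$, we can write any element
of $R$ as an integer combination of the $2^n$ products $\prod_{j\in S}w_j$,
where $S\subseteq\{1,\dots,n\}$. Let $v$ be the column vector of these
products. It is non-zero, as the empty product is $1$. If $q\in R$, then the
entries of $qv$ lie in $R$, so $qv=Mv$ for some square integer matrix $M$.
Hence $q$ is a root of $\det(xI-M)$, a monic polynomial with integer
coefficients. A rational root of such a polynomial is an integer.
\qed
\end{proof}

\section{Wheels with odd edge lengths}\label{sec:odd}

Suppose for a moment that every edge has length $1$. Then the triangles are
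equilateral, so $w_j=e^{\pm i\pi/3}$ and $w_j^3=-1$. Cubing~(\ref{eq:product})
shows that $n$ is even. Since only the squares of the lengths appear
in~(\ref{eq:product}) and~(\ref{eq:coefficients}), the same argument works
modulo $8$ for arbitrary odd lengths.

\subsection*{Proof of the theorem}

\begin{proof}[of Theorem \ref{thm:main}]
Suppose that $n$ is odd and that $W_n$ is drawn with odd integer edge
lengths. For $x,y\in R$ write $x\equiv y$ if $x-y\in 8R$. As $8R$ is an ideal
of $R$, such congruences can be added and multiplied.

Every odd square is $1$ modulo $8$, so~(\ref{eq:coefficients}) gives
$s_j\equiv p_j\equiv 1$. By~(\ref{eq:quadratic}),
\[
w_j^3+1=(w_j+1)(w_j^2-w_j+1)\equiv(w_j+1)(w_j^2-s_jw_j+p_j)=0.
\]
Thus $w_j^3\equiv-1$ for every $j$. Cubing~(\ref{eq:product}), we get
\[
1\equiv(r_1r_2\cdots r_n)^6=w_1^3w_2^3\cdots w_n^3\equiv(-1)^n=-1.
\]
Therefore $2\in 8R$, that is, $\frac14\in R$. This contradicts
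Lemma~\ref{lemma:rational}.
\qed
\end{proof}

\section{Final remarks}

Dam\'asdi~\cite{damasdi} points out that the angles alone cannot give a
contradiction. The triangles with sides $1,1,1$ and $3,5,7$ have angles
$\frac{\pi}{3}$ and $\frac{2\pi}{3}$, and five such angles can add up to
$2\pi$. This is why $w_j$ records the product of the two spokes as well as
the directed angle between them. For the second triangle we get
$w_j=15e^{\pm 2\pi i/3}$, whose cube is $3375=8\cdot 422-1$.

The proof never uses that the lengths themselves are integers, only that
their squares are integers congruent to $1$ modulo $8$. If $8$ is replaced by
any positive integer $m$, the same lines give $\frac{2}{m}\in R$. Hence, for
$m\ge 3$, no odd wheel can be drawn so that all squared edge lengths are
integers congruent to $1$ modulo $m$.

The bound $m\ge 3$ is sharp. Let $\omega=e^{2\pi i/3}$. For integers $a$ and
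$b$, the number $|a+b\omega|^2=a^2-ab+b^2$ is odd unless both are even. So
any $4$-colorable graph, and in particular any wheel, can be drawn with odd
squared edge lengths: place its color classes in the four cosets of
$2\mathbb{Z}[\omega]$ in $\mathbb{Z}[\omega]$.

Finally, Rosenfeld and L\^e~\cite{rosenfeldle} also asked whether some
triangle-free graph fails to be an odd-distance graph. Like the original
proof, ours depends on triangles, through~(\ref{eq:coefficients}), and it
does not address this question.

\end{document}
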